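\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tf}{\tilde f}
\newcommand{\tc}{\tilde c}
\newcommand{\tg}{\tilde g}
\newcommand{\tA}{\tilde A}
\newcommand{\tW}{\tilde W}
\newcommand{\ef}{\epsilon_f}
\newcommand{\ec}{\epsilon_c}
\newcommand{\eg}{\epsilon_g}
\newcommand{\eA}{\epsilon_A}
\newcommand{\hc}{\hat\epsilon_c}
\newcommand{\hg}{\hat\epsilon_g}
\newcommand{\hA}{\hat\epsilon_A}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pred}{\mathbf{pred}}
\newcommand{\fpred}{\mathbf{fpred}}
\newcommand{\ared}{\mathbf{ared}}

\title{A Backward Stable Trust-Region Algorithm for\\ Noisy Equality Constrained Optimization}
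\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun and Nocedal showed that a noise-tolerant Byrd--Omojokun method reaches a
region whose size grows like the square root of the noise in the function
values. We give a trust-region method whose error is linear in the noise, with
absolute constants. Let $\eg,\eA,\ec$ bound the errors in the gradient, the
Jacobian and the constraint values, and let $\eta>0$ be a tolerance. Without
any constraint qualification, the method stops after $O(\eta^{-2})$ iterations
at a point that becomes an exact KKT point, or an exact infeasible stationary
point, when these three quantities are perturbed by at most $2\eg$, $2.16\,\eA$
and $4\ec$, plus $O(\eta)$. The $4$ becomes $2$ if a Lipschitz constant of the
Jacobian is known. Noise in the objective values has no effect on the accuracy.
No deterministic method can beat the constants $2,2,1$, unless the function
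values are accurate enough to improve the derivative estimates, and for one
constraint our method attains all three. We also bound the KKT residual under
an error bound condition that allows rank-deficient Jacobians.
\end{abstract}

\section{Problem Statement}

We ask how accurately the problem
\begin{equation}\label{problem}
\min_x\ f(x)\quad\text{s.t.}\quad c(x)=0
\end{equation}
can be solved when every evaluation is noisy. Here $f:\R^n\to\R$ has gradient
$g$, and $c:\R^n\to\R^m$ has Jacobian $A\in\R^{m\times n}$. An evaluation at
$x$ returns $\tf,\tc,\tg,\tA$ with
\begin{equation}\label{noise}
|\tf-f(x)|\le\ef,\quad \|\tc-c(x)\|\le\ec,\quad
\|\tg-g(x)\|\le\eg,\quad \|\tA-A(x)\|\le\eA .
\end{equation}
The errors are otherwise arbitrary.

Sun and Nocedal \cite{SN} adapted the Byrd--Omojokun method \cite{Omo} to this
setting. By their main theorem, the iterates return infinitely often to a
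region where $\|A^Tc\|$ is of order $\eg/\nu+\eA+\sqrt{\ef/\nu+\ec}$, with
$\nu$ the penalty parameter. If the Jacobians have uniformly full rank, and the
true and noisy null-space bases are close, they also return to a region where
the reduced gradient is bounded by terms that include $\sqrt{\ef+\nu\ec}$.
Between visits, only a merit function is bounded. The square root is a property
of their algorithm (Proposition~\ref{prop:cycle}), so removing it requires a
change of method.

We measure accuracy by the size of the perturbation that makes a point exactly
stationary.

\begin{definition}\label{def:stat}
A point $x$ is \emph{$(\alpha,\beta,\gamma)$-stationary} if one of the
following holds:
\begin{align}
&\|c(x)\|\le\gamma\ \text{ and }\ \|g(x)-A(x)^T\lambda\|\le\alpha+\beta\|\lambda\|
 &&\text{for some }\lambda; \tag{K}\label{K}\\
&\|y-c(x)\|\le\gamma\ \text{ and }\ \|A(x)^Ty\|\le\beta\|y\|
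 &&\text{for some }y\ne0. \tag{I}\label{I}
\end{align}
\end{definition}

This is a backward error in the sense of Rigal and Gaches \cite{RG}. Under
\eqref{K}, write the residual as $w_1+w_2$ with $\|w_1\|\le\alpha$ and
$\|w_2\|\le\beta\|\lambda\|$. Then the data
$(g-w_1,\,A+\lambda w_2^T/\|\lambda\|^2,\,0)$ satisfy the KKT conditions
exactly; $A$ is left unchanged if $\lambda=0$. Under \eqref{I}, replacing $c$
by $y$ and $A$ by $A-yy^TA/\|y\|^2$ gives an exact infeasible stationary point.
In both cases
\begin{equation}\label{Atc}
\|A^Tc\|\le\beta\|c\|+(\beta+\|A\|)\gamma .
\end{equation}

Our main result, Theorem~\ref{thm:main}, uses only the assumptions of the
feasibility part of \cite{SN}. With one choice of parameter, it says that our
algorithm stops at a point that is
\begin{equation}\label{headline}
\big(2\eg+\eta,\ \ 2.16\,\eA+1.16\,\eta,\ \ 4\ec+3\eta\big)\text{-stationary}.
\end{equation}
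Theorem~\ref{thm:lower} shows that the first constant is optimal and that the
other two are optimal up to small factors. Unlike the method of \cite{SN}, ours
takes $\eg$ and $\eA$ as inputs. Corollary~\ref{cor:unknown} gives a version
that needs none of $\eg,\eA,\ec$.

\medskip\noindent\textit{Notation.} All norms are Euclidean or spectral. A
subscript $k$ denotes a value at the iterate $x_k$, and $Z(x)$ is an
orthonormal basis of the null space of $A(x)$.

\subsection{Literature Review}

Ratio tests relaxed by the noise level were analyzed for unconstrained problems
in \cite{SN0,CBS}. For equality constraints, Oztoprak, Byrd and Nocedal
\cite{OBN} studied a line search SQP method with full-rank Jacobians. They
bound the \emph{square} of the projected gradient by a multiple of the noise.
Berahas, Shi and Zhou \cite{BSZ} removed the null-space assumption of \cite{SN}
and proved complexity bounds for a line search method. They reach a
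neighborhood of a KKT point in the full-rank case; otherwise their merit
parameter may vanish, and the guarantee then concerns infeasibility.
Inequality constraints are treated by Curtis, Dezfulian and W\"achter
\cite{CDW} and by Oztoprak and Byrd \cite{OB}. The feasibility threshold in
\cite{OB} again contains a square root of $\ef$ and $\ec$, and the optimality
result assumes bounded multipliers. Sharifi, Wang and Fazlyab \cite{SWF} guard
inequality constraints against bounded gradient errors, but with exact function
and constraint values. We know of no earlier method for
\eqref{problem}--\eqref{noise} whose optimality tolerance is independent of
both $\ef$ and $\ec$, or has absolute constants, or is matched by a lower
bound.

Our algorithm borrows several devices from deterministic optimization. A
decreasing bound on infeasibility is the trust funnel of Gould and Toint
\cite{GT}. Two-phase methods that reach a scaled condition like \eqref{K}
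without a constraint qualification are due to Cartis, Gould and Toint
\cite{CGT}. Bounding the linearized residual by an inequality goes back to
\cite{CDT}, and our termination test is a worst-case form of the method of
feasible directions \cite{Zou}. Judging several steps together comes from the
watchdog technique \cite{CPLP} and from Toint's nonmonotone trust-region method
\cite{Toi}. We use these devices to make the errors in $\tf$ and $\tc$ count
once over many steps, instead of once per step.

\section{The Algorithm}

Fix a tolerance $\eta>0$ and an angle $\theta\in(0,\pi/2)$, and put
\[
\hg=\eg+\eta,\quad \hA=\eA+\eta,\quad \hc=\ec+\eta,\qquad
r=\hc/\sin\theta,\quad \bar r=r+\eta .
\]
There is no penalty parameter. Besides a radius $\Delta_k$, the algorithm
carries an estimate $\ell_k$ of the Lipschitz constant of $A$, and a number
$B_k\ge\bar r$ that is meant to bound the \emph{true} value $\|c_k\|$. It
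always maintains
\begin{equation}\label{inv}
\|\tc_k\|\le B_k+\ec .
\end{equation}
Thus the set of plausible values of $c_k$,
\[
Y_k=\{y:\ \|y-\tc_k\|\le\ec,\ \|y\|\le B_k\},
\]
is nonempty. Given a symmetric matrix $\tW_k$, we use the worst-case models
\begin{align}
\cB_k(p)&=\max\Big\{\bar r,\ \max_{y\in Y_k}\|y+\tA_kp\|+\eA\|p\|
 +\tfrac12\ell_k\|p\|^2\Big\},\label{Bmodel}\\
\fpred_k(p)&=-\tg_k^Tp-\tfrac12p^T\tW_kp-\eg\|p\| .\label{fmodel}
\end{align}

\medskip\textit{Normal Step.} If $B_k>\bar r$, we call $k$ a \emph{feasibility
iteration}. The step approximately minimizes the convex function $\cB_k$
subject to $\|p\|\le\Delta_k$.

\medskip\textit{Full Step.} If $B_k=\bar r$, we call $k$ an \emph{optimality
iteration}. The step approximately maximizes $\fpred_k$ subject to
$\cB_k(p)\le\bar r$ and $\|p\|\le\Delta_k$.

\medskip\textit{Termination Test.} Define the compact, possibly empty, set
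\[
U_k=\{y/\|y\|:\ \|y-\tc_k\|\le\hc,\ \|y\|\ge r\}.
\]
A \emph{safe direction} is a vector $d$ with $\|d\|\le1$ such that
\begin{equation}\label{safe}
u^T\tA_kd\le-\hA\ \text{ for all }u\in U_k,\qquad
\text{and, in an optimality iteration, }\ \tg_k^Td\le-\hg .
\end{equation}
The algorithm stops when there is none. If nonempty, $U_k$ is a spherical cap
about $\tc_k/\|\tc_k\|$, so this test is a second-order cone feasibility
problem.

\medskip\textit{Sufficient Decrease.} The subproblems need not be solved
exactly. Let
\[
M_k=\max\{\|\tA_k\|+\hA,\ \|\tW_k\|,\ \ell_k\},\qquad
t_k=\min\{\Delta_k,\ \eta/M_k\}.
\]
We require a step $\|p_k\|\le\Delta_k$, a number $B^+$ and, in an optimality
iteration, a number $\pred_k$, such that
\begin{align}
\cB_k(p_k)&\le B^+\le\max\{\bar r,\ B_k-\tfrac12\eta t_k\},\label{S1}\\
\tfrac12\eta t_k&\le\pred_k\le\fpred_k(p_k).\label{S2}
\end{align}
In an optimality iteration \eqref{S1} forces $B^+=\bar r$.
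Lemma~\ref{lem:cauchy} shows that a multiple of any safe direction qualifies.
Hence so do exact solutions of the subproblems.

\medskip\textit{Step Acceptance and Trust Region Update.} A trial point
$x^+=x_k+p_k$ that contradicts the bound $B^+$ shows that $\ell_k$ is too
small. Progress in $f$ is measured from a reference point $z$. If $P$ is the
sum of the predicted reductions since $z$, we use
\begin{equation}\label{rho}
\rho_k=\frac{\tf(z)-\tf(x^+)+\xi\ef}{P+\xi\ef},\qquad \xi=\frac2{1-\pi_0}.
\end{equation}
This is the ratio of \cite{SN0,SN}, applied to a sequence of steps. Note that
\begin{equation}\label{rhoeq}
\rho_k\ge\pi_0\iff \tf(z)-\tf(x^+)\ge\pi_0P-2\ef .
\end{equation}

\subsection{Specification of the Algorithm}

The evaluations at $x$ and $z$ are stored and reused. An iteration begins each
time Step~1 is reached, and $x_k,B_k,\Delta_k,\ell_k$ are the values at that
moment.

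\medskip\noindent\textbf{Algorithm 1.} Input: $x_0$, the noise levels, $\eta$,
$\theta$, $\Delta_0>0$, $\ell_0>0$, $\pi_0\in(0,1)$ and $\tau>1$. Set $x=x_0$
and $\ell=\ell_0$.
\begin{enumerate}\setcounter{enumi}{-1}\itemsep2pt
\item Set $B=\max\{\bar r,\|\tc(x)\|+\ec\}$, $\Delta=\Delta_0$, $z=x$, $P=0$.
\item If there is no safe direction, stop and return $x$.
\item Compute a step satisfying \eqref{S1} and, if $B=\bar r$, \eqref{S2}.
 Evaluate at $x^+=x+p_k$.
\item If $\|\tc(x^+)\|>B^++\ec$, double $\ell$ and go to Step 0.
\item If $B>\bar r$, set $x=z=x^+$ and $B=B^+$, and go to Step 1.
\item Add $\pred_k$ to $P$ and compute $\rho_k$. Do one of the following, then
 go to Step 1.
 \begin{enumerate}\itemsep0pt
 \item If $\rho_k<\pi_0$, set $x=z$ and $P=0$, and divide $\Delta$ by $\tau$.
 \item If $\rho_k\ge\pi_0$ and $\pi_0P\ge8\ef$, set $x=z=x^+$ and $P=0$, and
 multiply $\Delta$ by $\tau$.
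 \item Otherwise set $x=x^+$.
 \end{enumerate}
\end{enumerate}

Steps 0 and 3 ensure \eqref{inv}. A \emph{stage} consists of the iterations
after one execution of Step~0 and before the next. Within a stage $\ell$ is
constant, and the feasibility iterations come first and have $\Delta=\Delta_0$.
When $\ef=0$, case 5(c) never occurs and Step~5 is the classical ratio test.

\section{Global Convergence}

\noindent\textbf{Assumption 1.} The maps $g$ and $A$ are Lipschitz continuous,
with constants $L_f>0$ and $L_c>0$.

\medskip\noindent\textbf{Assumption 2.} For all $k$, $\|\tA_k\|\le M_A$ and
$\|\tW_k\|\le M_W$. The sequence $\{f_k\}$ is bounded below.

\medskip\noindent\textbf{Assumption 3.} All evaluations satisfy \eqref{noise}.

\medskip\noindent These assumptions are in force throughout this section. The
analysis uses the constants
\begin{gather*}
M=\max\{M_A+\hA,\ L_f+M_W,\ 2L_c,\ \ell_0\},\qquad
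J=\max\{0,\lceil\log_2(L_c/\ell_0)\rceil\},\\
\bar\Delta=(1-\pi_0)\eta/M,\qquad
\Delta_{\min}=\min\{\Delta_0,\bar\Delta/\tau\},\qquad
q=\tfrac12\eta\Delta_{\min},\qquad
\Lambda=\log_\tau(\Delta_0/\Delta_{\min}).
\end{gather*}

\subsection{Reduction in the Feasibility Measure}

We first check that Step~2 can always be carried out.

\begin{lemma}[Cauchy Step]\label{lem:cauchy}
If $d$ is a safe direction, then $p=t_kd$ satisfies
$\cB_k(p)\le\max\{\bar r,B_k-\frac12\eta t_k\}$. In an optimality iteration,
also $\fpred_k(p)\ge\frac12\eta t_k$.
\end{lemma}

\begin{proof}
Write $t=t_k$. Each of $t\|\tA_k\|$, $t\hA$, $t\|\tW_k\|$ and $t\ell_k$ is at
most $\eta$. In particular,
\begin{equation}\label{extra}
\eA\|p\|+\tfrac12\ell_k\|p\|^2\le\hA t-\tfrac12\eta t\le\eta .
\end{equation}
Let $y\in Y_k$ and $y^+=y+\tA_kp$, so that $\|y^+-\tc_k\|\le\hc$. If
$\|y^+\|<r$, adding the left side of \eqref{extra} gives at most $\bar r$.
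Otherwise $u=y^+/\|y^+\|$ belongs to $U_k$, and by \eqref{safe},
\[
\|y^+\|=u^Ty+t\,u^T\tA_kd\le B_k-\hA t .
\]
Adding the left side of \eqref{extra} now gives at most $B_k-\frac12\eta t$.
Finally, in an optimality iteration,
$\fpred_k(p)\ge\hg t-\frac12\|\tW_k\|t^2-\eg t\ge\frac12\eta t$.
\end{proof}

The next lemma shows that the error in $\tc$ does not accumulate.

\begin{lemma}[Validity of the Bound $B_k$]\label{lem:funnel}
In a stage with $\ell\ge L_c$, every iterate satisfies $\|c_k\|\le B_k$, and
Step~3 never doubles $\ell$. Consequently there are at most $J+1$ stages, and
$M_k\le M$ for all $k$.
\end{lemma}

\begin{proof}
The bound holds after Step~0. If it holds at $x_k$, then $c_k\in Y_k$, and
\[
\|c(x^+)\|\le\|c_k+\tA_kp_k\|+\eA\|p_k\|+\tfrac12L_c\|p_k\|^2
\le\cB_k(p_k)\le B^+ .
\]
Hence $\|\tc(x^+)\|\le B^++\ec$, and the bound holds if we move to $x^+$. The
only other move is back to $z$, which is an earlier iterate of the stage with
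the same value $B=\bar r$. It follows that $\ell$ is doubled only while
$\ell<L_c$. This happens at most $J$ times, and
$\ell_k\le\max\{\ell_0,2L_c\}$.
\end{proof}

\begin{proposition}[Number of Feasibility Iterations]\label{prop:feas}
There are at most $\big(\|c(x_0)\|+2(J+1)\ec\big)/q+J+1$ feasibility
iterations in all.
\end{proposition}

\begin{proof}
Initially $B-\bar r\le\|c(x_0)\|+2\ec$. By \eqref{inv}, each later execution of
Step~0 raises $B$ by at most $2\ec$, and $B$ increases nowhere else. In a
feasibility iteration $t_k\ge\min\{\Delta_0,\eta/M\}\ge\Delta_{\min}$. So by
\eqref{S1}, every feasibility iteration except the last one of its stage lowers
$B$ by at least $q$. Since $B\ge\bar r$ always, the bound follows.
\end{proof}

\subsection{Reduction in the Optimality Measure}

Divide the optimality iterations of a stage into \emph{cycles}. A cycle ends
with the first iteration that does not reach Step~5(c). Thus it starts with
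$x=z$ and $P=0$, and the radius is constant along it. We call it \emph{failed}
if it ends in 5(a) and \emph{successful} if it ends in 5(b). Only the last
cycle of a stage can be neither.

\begin{lemma}[Lower Bound on the Trust Region Radius]\label{lem:radius}
A cycle with $\Delta\le\bar\Delta$ does not fail. Hence
$\Delta_k\ge\Delta_{\min}$ for all $k$, and every predicted reduction satisfies
$\pred_k\ge q$.
\end{lemma}

\begin{proof}
In such a cycle $t_k=\Delta$, so $\pred_k\ge\frac12\eta\Delta$. By Assumptions
1--3 and \eqref{fmodel},
\[
f(x_k)-f(x_k+p_k)\ge\fpred_k(p_k)-\tfrac12(L_f+M_W)\Delta^2
\ge\pred_k-\tfrac12(1-\pi_0)\eta\Delta\ge\pi_0\pred_k .
\]
Summing from the start of the cycle gives $f(z)-f(x^+)\ge\pi_0P$. Only two
function values appear here, so $\tf(z)-\tf(x^+)\ge\pi_0P-2\ef$, and
$\rho_k\ge\pi_0$ by \eqref{rhoeq}. The radius is therefore reduced only when it
exceeds $\bar\Delta$. This gives $\Delta_k\ge\Delta_{\min}$, then
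$t_k\ge\Delta_{\min}$, and then $\pred_k\ge q$ by \eqref{S2}.
\end{proof}

\begin{proposition}[Number of Optimality Iterations]\label{prop:opt}
Suppose that no optimality iterate of a stage has an objective value more than
$D$ below that of the first. Then the number of optimality iterations in the
stage is at most
\[
\frac{8D}{\pi_0q}+(\Lambda+1)\Big(1+\frac{8\ef}{\pi_0q}\Big).
\]
\end{proposition}

\begin{proof}
Put $P_*=8\ef/\pi_0$ and $Q=\max\{P_*,q\}$. Step~5(c) requires $P<P_*$, so by
Lemma~\ref{lem:radius} a cycle has at most $1+P_*/q\le2Q/q$ iterations. At the
end of a successful cycle $P\ge Q$, and by \eqref{rhoeq},
\[
f(z)-f(x^+)\ge\pi_0P-4\ef\ge\tfrac12\pi_0P\ge\tfrac12\pi_0Q .
\]
A failed cycle leaves $z$ unchanged. Hence the number $N_s$ of successful
cycles is at most $2D/(\pi_0Q)$. Since the radius starts at $\Delta_0$ and
stays at least $\Delta_{\min}$, at most $N_s+\Lambda$ cycles fail. There are
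thus at most $2N_s+\Lambda+1$ cycles, and at most
$2N_s\cdot2Q/q+(\Lambda+1)(1+P_*/q)$ iterations.
\end{proof}

\subsection{Stationarity at Termination}

When no safe direction exists, duality provides a certificate. The next lemma
involves only the observed data.

\begin{lemma}[Certificate]\label{lem:cert}
Suppose that Algorithm~1 stops at iteration $k$. Call $y$ \emph{aligned} if
$\|y-\tc_k\|\le\hc$ and $\|y\|\ge\hc\cot\theta$.
\begin{enumerate}\itemsep0pt
\item[(a)] In a feasibility iteration, there is an aligned $y$ with
$\|\tA_k^Ty\|<\hA\sec\theta\,\|y\|$.
\item[(b)] In an optimality iteration, there is a $\lambda$ with
$\|\tg_k-\tA_k^T\lambda\|<\hg+\hA\sec\theta\,\|\lambda\|$, and $\lambda$ is
zero or a negative multiple of an aligned vector.
\end{enumerate}
If $m=1$, the factor $\sec\theta$ can be replaced by $1$.
\end{lemma}

\begin{proof}
\textit{Part 1.} We show that every $u\in\operatorname{conv}U_k$ has
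$\|u\|\ge\cos\theta$ and is a positive multiple of an aligned vector. Write
$u=\sum_i\omega_iy_i/\|y_i\|$ with convex weights $\omega_i$, where
$\|y_i\|\ge r$ and $\|y_i-\tc_k\|\le\hc$. Since $\hc\le\|y_i\|\sin\theta$, the
vector $\tc_k$ is nonzero and makes an angle of at most $\theta$ with each
$y_i$. Hence $\|u\|\ge u^T\tc_k/\|\tc_k\|\ge\cos\theta$. Let
$s=(\sum_i\omega_i/\|y_i\|)^{-1}\ge r$. Then $y=su$ is a convex combination of
the $y_i$, so $\|y-\tc_k\|\le\hc$, and $\|y\|\ge r\cos\theta=\hc\cot\theta$.
If $m=1$, all $y_i$ have the sign of $\tc_k$, and so $\|u\|=1$.

\textit{Part 2.} Let $C\subset\R^{n+1}$ be the convex hull of the points
$(\tA_k^Tu,\hA)$ with $u\in U_k$ and, in an optimality iteration, of
$(\tg_k,\hg)$. It is compact. It is nonempty, since otherwise $d=0$ would be
safe. As there is no safe direction, the minimax theorem gives
\[
0<\min_{\|d\|\le1}\ \max_{(v,h)\in C}\,(v^Td+h)=\max_{(v,h)\in C}\,(h-\|v\|).
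\]
In a feasibility iteration this yields $u\in\operatorname{conv}U_k$ with
$\|\tA_k^Tu\|<\hA$, and (a) follows from Part~1.

Consider an optimality iteration. If $U_k$ is empty, then $\|\tg_k\|<\hg$ and
we take $\lambda=0$. Otherwise there are $u\in\operatorname{conv}U_k$ and
$\omega\in[0,1]$ with
\[
\|(1-\omega)\tg_k+\omega\tA_k^Tu\|<(1-\omega)\hg+\omega\hA .
\]
The inequality is strict, so we may assume $\omega<1$. Divide by $1-\omega$ and
put $\lambda=-\omega u/(1-\omega)$. By Part~1,
$\omega/(1-\omega)\le\|\lambda\|\sec\theta$, which proves (b).
\end{proof}

In terms of true values, an aligned vector satisfies
\begin{equation}\label{aligned}
\|y-c(x)\|\le2\ec+\eta,\qquad \|y\|\ge\hc\cot\theta .
\end{equation}
This matters when $A$ is rank deficient. In that case \eqref{K} alone says
little, because it can be met by a huge multiplier in the null space of $A^T$.
Alignment rules out such multipliers under the following error bound condition
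of Polyak--{\L}ojasiewicz type:
\begin{equation}\label{PL}
\|A(x')^Tc(x')\|\ge\sigma\|c(x')\|\qquad
\text{whenever }\ \|c(x')\|\le\|c(x)\| .
\end{equation}
For example, \eqref{PL} holds for any consistent linear constraints, with
$\sigma$ the smallest positive singular value. It also survives the duplication
of constraints, with a different $\sigma$.

\begin{lemma}[Aligned Vectors Under an Error Bound]\label{lem:PL}
Suppose that \eqref{PL} holds with $\sigma>0$, that $\cot\theta\ge4$, and that
$16\,\hc L_c\|A(x)\|\le\sigma^3$. Then every $y$ satisfying \eqref{aligned} has
$\|A(x)^Ty\|\ge\frac12\sigma\|y\|$.
\end{lemma}

\begin{proof}
Write $c=c(x)$ and $A=A(x)$. We have $\|y-c\|\le2\hc\le\frac12\|y\|$. Hence
$c\ne0$ and $y^Tc\ge\frac{\sqrt3}2\|y\|\|c\|$. By \eqref{PL}, $\|A\|\ge\sigma$.

\textit{Assume} $2L_c\|c\|>\sigma^2$. Then $2\hc\|A\|\le\frac14\sigma\|c\|$,
and so $2\hc\le\frac14\|c\|$. Therefore
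\[
\|A^Ty\|\ge\sigma\|c\|-2\hc\|A\|\ge\tfrac34\sigma\|c\|\ge\tfrac35\sigma\|y\| .
\]

\textit{Assume} $2L_c\|c\|\le\sigma^2$. We first find a nearby feasible point
by Ekeland's argument \cite{Eke}. For $0<\sigma'<\sigma$, let $x'$ minimize
$\|c(\cdot)\|+\sigma'\|\cdot-\,x\|$, so that
$\|c(x')\|+\sigma'\|x'-x\|\le\|c\|$. If $c(x')\ne0$, the gradient of
$\|c(\cdot)\|$ at $x'$ has norm at most $\sigma'$, contradicting \eqref{PL}.
Thus $x'$ is feasible. Letting $\sigma'\uparrow\sigma$, we obtain $v$ with
$c(x+v)=0$ and $\|v\|\le\|c\|/\sigma$. Then
$\|c+Av\|\le\frac12L_c\|v\|^2\le\frac14\|c\|$, and
\[
\|A^Ty\|\,\frac{\|c\|}\sigma\ge-y^TAv=y^Tc-y^T(c+Av)
\ge\Big(\frac{\sqrt3}2-\frac14\Big)\|y\|\|c\|\ge\frac12\|y\|\|c\| .\qedhere
\]
\end{proof}

\subsection{Summary of the Convergence Results}

\begin{theorem}[Main Result]\label{thm:main}
Under Assumptions 1--3, Algorithm~1 stops after finitely many iterations. Let
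$x$ be the point returned, and put
\[
\alpha=2\eg+\eta,\qquad \beta=(1+\sec\theta)\,\eA+\eta\sec\theta .
\]
Then one of the following holds.
\begin{enumerate}
\item[(i)] There is a $\lambda$, equal to zero or to a negative multiple of a
vector satisfying \eqref{aligned}, such that
\[
\|g(x)-A(x)^T\lambda\|<\alpha+\beta\|\lambda\|,\qquad
\|c(x)\|\le(2+\csc\theta)\,\ec+(1+\csc\theta)\,\eta .
\]
If $\ell_0\ge L_c$, the factor $2+\csc\theta$ can be replaced by $\csc\theta$.
\item[(ii)] There is a $y$ satisfying \eqref{aligned} with
$\|A(x)^Ty\|<\beta\|y\|$.
\end{enumerate}
If $f$ varies by at most $D$ on the set $\{x':\|c(x')\|\le\bar r+2\ec\}$, the
number of iterations is at most
\begin{equation}\label{count}
\frac{\|c(x_0)\|}q+(J+1)\left[\frac{8D+8(\Lambda+1)\ef+2\ec}{\pi_0q}
+\Lambda+2\right].
\end{equation}
For $\Delta_0=\eta\le1$ this is $O(\eta^{-2})$, with no explicit dependence on
$n$ or $m$.
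\end{theorem}

\begin{proof}
By Lemma~\ref{lem:funnel} there are at most $J+1$ stages. Each is finite by
Propositions \ref{prop:feas} and \ref{prop:opt}, because $\{f_k\}$ is bounded
below. By \eqref{inv}, every optimality iterate has $\|c_k\|\le\bar r+2\ec$. If
$\ell_0\ge L_c$, Lemma~\ref{lem:funnel} improves this to $\|c_k\|\le\bar r$.
These are the bounds on $\|c(x)\|$ in (i). The remaining inequalities in (i)
and (ii) follow from Lemma~\ref{lem:cert} and \eqref{noise}. Adding the bounds
of the two propositions gives \eqref{count}. If $\Delta_0=\eta\le1$, then $M$
and $\Lambda$ are bounded independently of $\eta$, and $q$ is at least a
constant times $\eta^2$.
\end{proof}

\begin{remark}[The Constants]\label{rem:const}
The choice $\theta=\pi/6$ gives \eqref{headline}, and if $\ell_0\ge L_c$ the
term $4\ec$ there becomes $2\ec$. As $\theta\to0$, the coefficient of $\eA$
tends to $2$. As $\theta\to\pi/2$ with $\ell_0\ge L_c$, the coefficient of
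$\ec$ in (i) tends to $1$.

For $m=1$ there is no trade-off. Take $\ell_0\ge L_c$ and
$\csc\theta=1+\eta/\hc$. By the last sentence of Lemma~\ref{lem:cert} we may
put $\beta=2\eA+\eta$. Case (ii) then says that $\|A(x)\|<\beta$, so \eqref{I}
holds for every $\gamma>0$. Thus the output is
$(2\eg+\eta,\ 2\eA+\eta,\ \ec+3\eta)$-stationary.
\end{remark}

\begin{corollary}[Feasibility and Optimality at One Point]\label{cor:cq}
In Theorem~\ref{thm:main}, suppose that either
\begin{enumerate}\itemsep0pt
\item[(a)] $A(x)$ has full row rank, with smallest singular value at least
$\sigma_0>\beta$; or
\item[(b)] the hypotheses of Lemma~\ref{lem:PL} hold at $x$, and
$\sigma_0:=\sigma/2>\beta$.
\end{enumerate}
Then case (i) holds, and
\[
\|\lambda\|\le\frac{\|g(x)\|+\alpha}{\sigma_0-\beta},\qquad
\|Z(x)^Tg(x)\|\le\|g(x)-A(x)^T\lambda\|
\le\frac{\sigma_0\alpha+\beta\|g(x)\|}{\sigma_0-\beta}.
\]
\end{corollary}

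\begin{proof}
Under either hypothesis $\|A(x)^Ty\|\ge\sigma_0\|y\|$ for all $y$ satisfying
\eqref{aligned}. This excludes (ii). It also gives
$\sigma_0\|\lambda\|\le\|A(x)^T\lambda\|\le\|g(x)\|+\alpha+\beta\|\lambda\|$,
and both bounds follow.
\end{proof}

Table~\ref{tab} compares these results, together with \eqref{Atc}, with those
of \cite{SN}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
 & Sun and Nocedal \cite{SN} & Algorithm 1\\ \hline
$\|A^Tc\|$, any rank & $\eg/\nu+\eA+\sqrt{\ef/\nu+\ec}$ & $\eA+\ec$\\ \hline
$\|c\|$, full rank & $\eg/\nu+\eA+\sqrt{\ef/\nu+\ec}$ & $\ec$\\ \hline
$\|Z^Tg\|$, full rank & $\eg+\nu\eA+\sqrt{\ef+\nu\ec}$, plus other terms
 & $\eg+\eA$\\ \hline
$\|Z^Tg\|$, under \eqref{PL} & no bound & $\eg+\eA$\\ \hline
Iterations & no bound & $O(\eta^{-2})$\\ \hline
\end{tabular}
\caption{Order of the guarantees for small noise, omitting tolerances.}
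\label{tab}
\end{table}

Finally, we dispense with the knowledge of $\eg$, $\eA$ and $\ec$. The result
also gives a guarantee at all later times, in terms of stationarity rather than
of a merit function.

\begin{corollary}[Unknown Noise Levels]\label{cor:unknown}
Let $\epsilon=\max\{\eg,\eA,\ec\}\le1$, and suppose that only some upper bound
for $\ef$ is known. For $j=0,1,\dots$ in turn, run Algorithm~1 from $x_0$ with
$\theta=\pi/6$ and with $s_j=2^{-j}$ in place of $\eg,\eA,\ec,\eta$ and
$\Delta_0$. Suppose that $M_A$ and $M_W$ are valid for all runs, and that $f$
is bounded on $\{x:\|c(x)\|\le7\}$. Then there is a constant $K$ such that,
after any total of $k\ge K$ iterations, the most recently returned point is
$(\delta_k,\delta_k,\delta_k)$-stationary, where
$\delta_k=13\max\{\epsilon,\sqrt{K/k}\}$.
\end{corollary}

\begin{proof}
If $s_j\ge\epsilon$, Theorem~\ref{thm:main} applies to runs $0,\dots,j$, in
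which $\bar r+2\ec$ takes the values $7s_0,\dots,7s_j$. By \eqref{count} and a
geometric sum, these runs take at most $K/s_j^2$ iterations together, for some
$K$ independent of $j$. Choose $j$ with $\delta_k/13\le s_j<2\delta_k/13$. Then
run $j$ has finished by iteration $k$.

Later runs may underestimate the noise and need not stop. However, \eqref{inv}
and Lemmas \ref{lem:cauchy} and \ref{lem:cert} do not use \eqref{noise}. So if
run $i\ge j$ does stop, its observed data satisfy \eqref{K} or \eqref{I} with
tolerances $(2s_i,\,2.31s_i,\,6s_i)$. The true data satisfy the same condition
with tolerances at most $\epsilon+6s_i\le\delta_k$.
\end{proof}

\section{Limits on the Attainable Accuracy}

\subsection{The Square Root in the Earlier Method}

The algorithm of \cite{SN} allows any bounded Hessian approximation. With
$\varepsilon=\ef+\nu\ec$, it accepts a step and multiplies the radius by $\tau$
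if $\ared>\pi_0\pred-2\varepsilon$. Here $\ared$ and $\pred$ are the actual and
predicted reductions of $\tf+\nu\|\tc\|$. Otherwise it rejects the step and
divides the radius by $\tau$.

\begin{proposition}\label{prop:cycle}
Let $f(x)=\frac12Lx_1^2$ and $c(x)=x_2$, let $\tW_k=0$, and let the inputs give
$\varepsilon>0$. Even if all evaluations are exact, there is a starting point
and radius for which every iterate of the algorithm of \cite{SN} has
$\|Z^Tg\|=\sqrt{L\varepsilon/(\tau\pi_0)}$.
\end{proposition}

\begin{proof}
Let $s=\sqrt{\varepsilon/(\tau\pi_0L)}$, and start at $(s,0)$ with radius $2s$.
At $(\pm s,0)$ the step is $(\mp\Delta,0)$ and $\pred=Ls\Delta>0$. The
predicted change in $\|c\|$ is zero, so $\nu$ never changes. If $\Delta=2s$,
then $\ared=0>2\varepsilon/\tau-2\varepsilon=\pi_0\pred-2\varepsilon$, and the
step to $(\mp s,0)$ is accepted. If $\Delta=2\tau s$, then
$\ared<0=\pi_0\pred-2\varepsilon$, and the step is rejected. These two cases
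alternate forever.
\end{proof}

\subsection{Lower Bounds for All Methods}

By a \emph{method} we mean a deterministic rule that makes finitely many
evaluations and returns a point. It may know all the constants of the problem.
Fix $L_f$, $L_c$ and the noise levels. Let $\mathcal P_n$ be the class of
problems with $n$ variables and one constraint that satisfy Assumption~1, have
$\|A\|$ bounded and at least $1$ everywhere, and have $f$ bounded on each set
where $c$ is bounded. Say that a method \emph{achieves} $(\alpha,\beta,\gamma)$
on $\mathcal P_n$ if it returns an $(\alpha,\beta,\gamma)$-stationary point for
every such problem and all errors allowed by \eqref{noise}.

\begin{theorem}[Lower Bounds]\label{thm:lower}\leavevmode
\begin{enumerate}
\item[(a)] If a method achieves $(\alpha,\beta,\gamma)$ on $\mathcal P_2$, then
\[
\alpha\ge h_g:=\min\{2\eg,\sqrt{2L_f\ef}\},\qquad
\beta\ge h_A:=\min\{2\eA,\sqrt{2L_c\ec}\},\qquad \gamma\ge\ec .
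\]
\item[(b)] Suppose that a method achieves $(\alpha,\beta,\gamma)$ on every
$\mathcal P_n$, and that for all $\mu\ge0$ and $\sigma\ge1$ its number of
evaluations on the exact problem $f=\mu\sigma x_n$, $c=\sigma x_n$ is bounded
independently of $n$. Then $\alpha\ge\eg$ and $\beta\ge\eA$, even if
$\ef=\ec=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi_{h,L}(t)=\int_0^t\max\{h-L|s|,0\}\,ds$. Its derivative is
$L$-Lipschitz, takes values in $[0,h]$, and equals $h$ at $0$. Also
$|\psi_{h,L}|\le h^2/(2L)$.

\textit{Part (a).} Fix $\mu\ge0$ and $\sigma>\max\{1,\beta\}$. Answer every
evaluation with
\[
\tf=\mu\sigma x_2,\qquad \tg=(h_g/2,\ \mu\sigma)^T,\qquad
\tc=\sigma x_2,\qquad \tA=(-h_A/2,\ \sigma).
\]
For every $t\in\R$, these answers satisfy \eqref{noise} for the problem
\[
f(x)=\mu\sigma x_2+\psi_{h_g,L_f}(x_1-t),\qquad
c(x)=\sigma x_2-\psi_{h_A,L_c}(x_1-t),
\]
which lies in $\mathcal P_2$. The method therefore returns the same point
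$\bar x$ for all $t$. Take $t=\bar x_1$. Since $\|A\|\ge\sigma>\beta$,
condition \eqref{I} fails, so \eqref{K} holds. That is, for some $\lambda$,
\begin{equation}\label{lb}
\big\|\big(h_g+h_A\lambda,\ \sigma(\mu-\lambda)\big)\big\|
\le\alpha+\beta|\lambda| .
\end{equation}
The second component gives $|\mu-\lambda|\le(\alpha+\beta\mu)/(\sigma-\beta)$.
Letting $\sigma\to\infty$, the first gives $h_g+h_A\mu\le\alpha+\beta\mu$.
Taking $\mu=0$ and $\mu\to\infty$ yields $\alpha\ge h_g$ and $\beta\ge h_A$.

The same answers are valid for $f=\mu\sigma x_2$ with $c=\sigma x_2+\ec$, and
with $c=\sigma x_2-\ec$. For one of these two problems $|c(\bar x)|\ge\ec$.
Again \eqref{I} fails, so $\gamma\ge\ec$.

\textit{Part (b).} We hide a direction, as in the resisting oracles of
\cite{NY}. Fix $\mu$ and $\sigma$ as above and run the method on the exact
linear problem. For large $n$ there is a unit vector $u$ orthogonal to the
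$n$th coordinate axis, to all evaluation points, and to the output. Consider
\[
f(x)=\mu\sigma x_n+\psi_{\eg,L_f}(u^Tx),\qquad
c(x)=\sigma x_n-\psi_{\eA,L_c}(u^Tx).
\]
For this problem the answers received had exact function values, and derivative
errors $\eg$ and $\eA$. So the method may return the same point. We obtain
\eqref{lb} with $\eg,\eA$ in place of $h_g,h_A$, and conclude as before.
\end{proof}

When $\ef\ge2\eg^2/L_f$ and $\ec\ge2\eA^2/L_c$, part (a) gives the lower bound
$(2\eg,2\eA,\ec)$. By Remark~\ref{rem:const}, Algorithm~1 attains it for $m=1$,
up to the tolerance. The example is also informative for fixed $\sigma$. There
\[
\|Z^Tg\|=\frac{h_g+\mu h_A}{\sqrt{1+h_A^2/\sigma^2}},
\]
which in this regime is $2\eg+2\eA\|g\|/\sigma$ to first order in the noise.
This matches Corollary~\ref{cor:cq}(a).

If $\ef$ and $\ec$ are smaller but positive, finite differences may beat the
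supplied derivatives. Central differences with intervals $\sqrt{2\ef/L_f}$ and
$\sqrt{2\ec/L_c}$ have errors at most $\sqrt{2nL_f\ef}$ and $\sqrt{2nL_c\ec}$.
Giving Algorithm~1 the better estimate of each derivative matches part (a) up
to a factor $O(\sqrt n)$. By part (b), methods whose cost does not grow with
$n$ can gain only a constant factor from accurate function values.

\section{Final Remarks}

Noise in the function values need not limit the optimality that a trust-region
method can reach. The error in $\tc$ limits only feasibility, and the error in
$\tf$ affects only the cost. The order $\eta^{-2}$ of that cost cannot be
improved for first-order methods, even on exact unconstrained problems
\cite{CDHS}.

One gap remains. For $m\ge2$ we do not attain the constants $2,2,1$
simultaneously. With a known Lipschitz constant we obtain $2,\ 2.16,\ 2$, and
lowering one of the last two raises the other. The loss arises because the
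direction of $c$ is known only to within the angle $\theta$. If cost is ignored
and the problem has a stationary point, the constants $2,2,2$ can be reached by
testing the observed data along a dense sequence of points against
Definition~\ref{def:stat} with tolerances $(\hg,\hA,\hc)$. We do not know
whether a method of polynomial cost can do this. Our results are worst-case
bounds, and we have not tested the algorithm numerically.

\end{document}
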